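\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{On $k$-folding map-germs in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge2$. Pe\~nafort Sanchis and Tari showed that, up to codimension $4$, the topology of the $k$-folding map-germs $(x,y^k,f(x,y))$ is controlled by the $11$-jet of $f$. We remove the restriction on the codimension. In particular, we
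\begin{itemize}
\item find, for all $k$ and $c$, the least jet order that controls the topology up to codimension $c$;
\item show that the same order controls Whitney equisingularity;
\item give, for $k\ge3$ and in all codimensions, complete topological invariants of the finitely determined $k$-folding map-germs at non-parabolic points of a surface.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is concerned with the number of derivatives of a surface that are needed to determine the topology of its $k$-folding maps. Folding the graph of $f\colon(\C^2,0)\to(\C,0)$ to order $k$ along the plane $y=0$ produces the \emph{$k$-folding map-germ}
\[
F_f(x,y)=(x,y^k,f(x,y)),\qquad f=\sum_{q\ge1}\sum_{s=0}^qa_{qs}x^{q-s}y^s .
\]

The case $k=2$ goes back to Mond \cite{Mond} and to Bruce and Wilkinson \cite{BW}. For arbitrary $k$, Pe\~nafort Sanchis and Tari \cite[Theorem 1.1]{PT} constructed a stratification of $J^{11}(2,1)$ whose strata of codimension $\le4$ consist of finitely $\mathcal A$-determined, topologically equivalent germs. Their proof lists the strata one by one. Their description of the double point curve was later extended to all reflection maps in \cite{BOPT}. That the bad jets have codimension tending to infinity with the order is a general principle due to Thom and Varchenko \cite{Var}, but it gives no rate. We know of no earlier bound for $k$-folding map-germs beyond codimension $4$.

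In \S\ref{s:prel} we collect the results that we quote, and in \S\ref{s:suff} we obtain a test for sufficiency of jets. In \S\ref{s:strat} we prove the main theorem. For $c\ge1$ set
\[
\ell(k,c)=\begin{cases}
\max\{c+1,\ 2c-1\}&\text{if }k=2,\\[2pt]
c+1+2\big\lfloor\frac{c-1}{d-2}\big\rfloor&\text{if $k$ is odd},\\[2pt]
\max\big\{c+1+2\big\lfloor\frac{c-1}{d-2}\big\rfloor,\ 2c-1\big\}&\text{if $k\ge4$ is even},
\end{cases}
\]
where $d$ is the least divisor of $k$ with $d\ge3$.

\begin{theo}\label{t:main}
Let $k\ge2$ and $c\ge1$. If $l\ge\ell(k,c)$, then $J^l(2,1)$ has a finite stratification by connected smooth locally closed algebraic sets such that, for each stratum $S$ of codimension $\le c$:
\begin{itemize}
\item[{\rm(1)}] the germs $F_f$ with $j^lf\in S$ are finitely $\mathcal A$-determined and pairwise topologically equivalent;
\item[{\rm(2)}] every holomorphic one-parameter family $F_{f_t}$ with $j^lf_t\in S$ is Whitney equisingular.
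\end{itemize}
If $l<\ell(k,c)$, no stratification of $J^l(2,1)$ satisfies {\rm(1)}.
\end{theo}

We have $\ell(k,c)\le3c-1$, with equality when $3\mid k$. Hence $3c-1$ is the optimal order valid for all $k$, and $c=4$ gives the order $11$ of \cite{PT}. Theorem \ref{t:main} is new even for $c=4$: the optimal order is $11$ only when $3\mid k$, it is $5$ when $k$ is prime to $30$, and it is $7$ otherwise. Moreover, (2) does not follow from topological triviality in general \cite{RS}.

Call an $l$-jet \emph{sufficient} if the germs $F_f$, with $f$ running over its realisations, are finitely $\mathcal A$-determined and pairwise topologically equivalent. Let $\cB^l_k\subset J^l(2,1)$ be the set of jets that are not sufficient. Theorem \ref{t:main} rests on the following formula.

\begin{theo}\label{t:codim}
For $k\ge2$ and $l\ge1$, the set $\cB^l_k$ is constructible. Its codimension is the least, $\nu_k(l)$, of the numbers
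\[
l,\qquad l-\Big\lfloor\frac ld\Big\rfloor-\Big\lfloor\frac{l-1}d\Big\rfloor\quad(d\mid k,\ d\ge3),\qquad 1+\Big\lceil\frac l2\Big\rceil\quad(\text{if $k$ is even}).
\]
\end{theo}

In \S\ref{s:class} we decide when two germs are topologically equivalent. The germ $F_f$ is singular if, and only if, $a_{11}=0$. In that case put $r=\ord f_y(x,0)$. The integers $n_d$ and the contact matrix below are read off directly from $f$; see \S\ref{ss:one} and \S\ref{ss:two}.

\begin{theo}\label{t:class}
Let $k\ge3$. Two singular finitely $\mathcal A$-determined $k$-folding map-germs, both with $(a_{21},a_{22})\ne(0,0)$, are topologically equivalent if, and only if, they have the same $r$ and
\begin{itemize}
\item[{\rm(a)}] the same integers $n_d$, for $d\mid k$ and $d\ge3$, when $r=1$;
\item[{\rm(b)}] the same contact matrix, when $r\ge2$ and $k$ is even.
\end{itemize}
\end{theo}

The case where $r\ge2$ and $k$ is odd is already in \cite[\S4]{PT}, which otherwise deals mainly with codimension $\le4$. The germs with $a_{21}=a_{22}=0$ occur only at points of zero Gaussian curvature. Theorems \ref{t:main} and \ref{t:codim} cover them, but we do not obtain complete invariants or normal forms for them. We close in \S\ref{s:real} with an application to families of surfaces in $\R^3$.

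\section{Preliminaries}\label{s:prel}

Let $\m$ be the maximal ideal of $\cO_2$. We identify $J^l=J^l(2,1)=\m/\m^{l+1}$ with the space of polynomials of degree $\le l$ without constant term. Let $G_d$ be the group of $d$-th roots of unity, and let $G_d^*=G_d\setminus\{1\}$. For $\zeta\in G_k^*$ put $\vartheta_s(\zeta)=(\zeta^s-1)/(\zeta-1)$ and
\[
\lambda_\zeta=\lambda^f_\zeta=\frac{f(x,\zeta y)-f(x,y)}{(\zeta-1)y}=\sum_{q\ge s\ge1}\vartheta_s(\zeta)a_{qs}x^{q-s}y^{s-1},\qquad \cD_\zeta=V(\lambda_\zeta).
\]
Note that $\lambda_\zeta(0)=a_{11}$ and $\partial_x\lambda_\zeta(0)=a_{21}$ for every $\zeta$. We use the following known results.

\begin{itemize}
\item[(F1)] (\cite{MM}, \cite[\S3]{PT}) The double point curve of $F_f$ is $\cD=V(\prod_\zeta\lambda_\zeta)$. If $a_{11}=0$, then $F_f$ is finitely $\mathcal A$-determined if, and only if, the Milnor number $\mu(f):=\mu(\cD)$ is finite. We have
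\[
\mu(f)=\sum_\zeta\mu(\cD_\zeta)+\sum_{\zeta\ne\zeta'}\cD_\zeta\cdot\cD_{\zeta'}-k+2,
\]
where the second sum is over ordered pairs. The number of cross-caps is $C=\dim_\C\cO_2/\langle y^{k-1},f_y\rangle=r(k-1)$.
\item[(F2)] (\cite[Theorem 6.2]{CHR}, \cite[Corollary 40]{BP}) A holomorphic one-parameter family of finitely determined germs $(\C^2,0)\to(\C^3,0)$ is topologically trivial if, and only if, $\mu(\cD)$ is constant.
\item[(F3)] (\cite[Theorem 5.3]{MNP}) Such a family is Whitney equisingular if, and only if, $\mu(\cD)$ and the Milnor number $\mu_1$ of a generic plane section of the image are both constant. Here Whitney equisingular means that the stratifications by stable types, in source and target, are Whitney regular along the parameter axis.
\item[(F4)] (\cite[Theorem 3.3]{BPS}) The numbers $\mu(\cD)$ and $C$ are topological invariants of finitely determined germs.
\end{itemize}

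We also need the solutions of a linear equation in the $\vartheta_s$. The case $a=b$ is essentially contained in \cite[\S3.1]{PT}.

\begin{lem}\label{l:roots}
Let $\zeta\ne\zeta'$ in $G_k^*$ generate $G_d$, so that $d\ge3$. For $(a,b)\in\C^2\setminus0$, let $\Sigma=\{s\in\Z: a\vartheta_s(\zeta)=b\vartheta_s(\zeta')\}$. Then either $\Sigma=e\Z$ for a divisor $e\ge2$ of $k$, or $\Sigma$ is the union of $d\Z$ and one other class modulo $d$. If $a=b$, then $\Sigma=\{s\equiv0,1\bmod d\}$.
\end{lem}

\begin{proof}
The equation reads $a'(\zeta^s-1)=b'(\zeta'^s-1)$, with $a'=a/(\zeta-1)$ and $b'=b/(\zeta'-1)$. If $a'=0$, $b'=0$ or $a'=b'$, then $\Sigma=e\Z$, where $e$ is the order of $\zeta'$, $\zeta$ or $\zeta/\zeta'$ respectively.

Otherwise, $u\mapsto1+(a'/b')(u-1)$ maps the unit circle to a circle with a different centre. The two circles meet in at most two points, so there are at most two possible pairs $(\zeta^s,\zeta'^s)$. This pair determines $s$ modulo $d$, and $0\in\Sigma$. When $a=b$ we are in this last case, and $1\in\Sigma$.
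\end{proof}

\section{Sufficient jets}\label{s:suff}

Jets with $a_{11}\ne0$ define immersions and are sufficient. Two realisations of a jet are joined by an affine line of realisations. So, by (F1), (F2) and (F4), a jet with $a_{11}=0$ is sufficient if, and only if, $\mu(f)$ is finite and is the same for all its realisations.

\begin{lem}\label{l:constr}
The set $\cB^l_k$ is constructible. On $\{a_{11}=0\}\setminus\cB^l_k$, the function $\mu$ takes finitely many values and has constructible level sets.
\end{lem}

\begin{proof}
Put $\lambda=\prod\lambda_\zeta$. By Nakayama's lemma, $\mu(f)\le n$ if, and only if, $\dim\cO_2/(\langle\lambda_x,\lambda_y\rangle+\m^{n+1})\le n$. This is a Zariski open condition on $j^{n+2}f$. Therefore the $l$-jets with some realisation satisfying $\mu\le n$ form a Zariski open subset of $\{a_{11}=0\}$. These subsets increase with $n$, so they stabilise, and $\mu$ is bounded on the sufficient jets. For each $n$, the jets all of whose realisations have $\mu=n$ form a constructible set by Chevalley's theorem.
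\end{proof}

Let $\mathbb P=\bigcup_n\C[[\tau^{1/n}]]$, with $\ord\tau=1$. By an \emph{arc} we mean a pair $p\in\mathbb P^2$ of one of the forms
\[
\text{(I)}\quad p=(\gamma,\tau),\ \ \ord\gamma\ge1;\qquad\qquad
\text{(II)}\quad p=(\tau,\gamma),\ \ \ord\gamma>1.
\]
We allow $\gamma=0$. Every branch in $(\C^2,0)$ is parametrised by an arc. The next test is a version of the classical criteria for functions \cite{Kuo,Tei}.

\begin{lem}\label{l:arc}
Let $l\ge2$ and $f\in\cB^l_k$. There is an arc $p$ such that either
\begin{itemize}
\item[{\rm(i)}] $\partial_x\lambda_\zeta(p)$ and $\partial_y\lambda_\zeta(p)$ have order $\ge l-1$ for some $\zeta$, or
\item[{\rm(ii)}] $\lambda_\zeta(p)$ and $\lambda_{\zeta'}(p)$ have order $\ge l$ for some $\zeta\ne\zeta'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u,v\in\cO_2$ and $n\ge1$, and suppose that $\min\{\ord u(p),\ord v(p)\}<n$ for all arcs $p$. Then $\dim\cO_2/\langle u,v\rangle$ is finite. On each branch of $u=0$ the order of $v$ is less than $n$, so it does not change when an element of $\m^n$ is added to $v$. Summing over the branches, neither does $\dim\cO_2/\langle u,v\rangle$. The hypothesis is preserved by such additions, so we may then modify $u$ in the same way.

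Adding an element of $\m^{l+1}$ to $f$ changes $\lambda_\zeta$ by an element of $\m^l$. If neither (i) nor (ii) occurs, all the numbers $\mu(\cD_\zeta)$ and $\cD_\zeta\cdot\cD_{\zeta'}$ are therefore finite and unchanged. By (F1), the jet is sufficient.
\end{proof}

\section{The stratification of the jet space}\label{s:strat}

For $e\ge2$ and $d\ge3$ write
\[
\sigma_e=1+l-\lfloor l/e\rfloor,\qquad \rho_d=l-\lfloor l/d\rfloor-\lfloor (l-1)/d\rfloor .
\]
Observe that
\begin{equation}\label{e:rho}
\rho_d=1+\#\{s:\ 2\le s\le l,\ s\not\equiv0,1\bmod d\}.
\end{equation}
Since $\sigma_2=1+\lceil l/2\rceil$ and $\sigma_d\ge\rho_d$, the numbers $l$, $\sigma_e$ (for $e\mid k$) and $\rho_d$ (for $d\mid k$) are all at least $\nu_k(l)$.

\subsection{The lower bound}

The arc in Lemma \ref{l:arc} may have any Puiseux type, and it moves with $f$. Instead of counting its parameters, we differentiate the conditions that it satisfies and eliminate its velocity. The differentiation is done with derivations of the field $\C$, a standard device of differential algebra.

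\begin{prop}\label{p:lower}
We have $\codim\cB^l_k\ge\nu_k(l)$.
\end{prop}

\begin{proof}
As $\cB^l_k\subset\{a_{11}=0\}$, we may assume $l\ge2$. Let $N=\dim\cB^l_k$. The projection of the constructible set $\cB^l_k$ to some $N$ of the coordinates contains a non-empty Zariski open set. Hence there is a polynomial $f\in\cB^l_k$ having $N$ coefficients that are algebraically independent over $\mathbb Q$. The partial derivatives with respect to these numbers extend to derivations of $\C$. Letting derivations act on coefficients, we see that the complex vector space
\[
T=\{\delta f:\ \delta\in\operatorname{Der}_{\mathbb Q}(\C)\}\subset J^l
\]
has dimension $\ge N$. It is thus enough to find a subspace $W\subset J^l$ with $W\cap T=0$ and $\dim W\ge\nu_k(l)$. We shall use repeatedly that \emph{a coefficient which vanishes in $f$ vanishes in every element of $T$}.

Take an arc $p$ as in Lemma \ref{l:arc}. Let $\partial$ denote $\partial_x$ if $p$ is of type I and $\partial_y$ if it is of type II. A derivation $\delta$ acts on $\mathbb P$ coefficientwise, does not decrease orders and kills roots of unity. For $g=\delta f$, the chain rule gives
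\begin{equation}\label{e:chain}
\delta\big(\lambda_\zeta(p)\big)=\lambda^g_\zeta(p)+\partial\lambda_\zeta(p)\,\delta\gamma .
\end{equation}

\emph{Case} (i). Here $a_{21}=\partial_x\lambda_\zeta(0)=0$. Integrating the derivative of $\lambda_\zeta(p)$ with respect to $\tau$ gives $\ord\lambda_\zeta(p)\ge l$. As $\ord\delta\gamma\ge1$, equation \eqref{e:chain} yields $\ord\lambda^g_\zeta(p)\ge l$ for all $g\in T$.

For type II, take $W=\langle x^iy:0\le i<l\rangle$. The values of $\lambda^g_\zeta(p)$ on these monomials are the $\tau^i$, so $W\cap T=0$, and $\dim W=l$.

For type I, take $W=\langle xy\rangle+\langle y^s:s\le l,\ \zeta^s\ne1\rangle$. An element of $W\cap T$ has no term in $xy$. The monomials $y^s$ give the terms $\vartheta_s(\zeta)\tau^{s-1}$, whose orders are distinct and less than $l$. So $W\cap T=0$, and $\dim W=\sigma_e$, where $e$ is the order of $\zeta$.

\emph{Case} (ii). As $\mathbb P$ is a valuation ring, there exist $A,B\in\mathbb P$, with constant terms $(a,b)\ne(0,0)$, such that
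\begin{equation}\label{e:AB}
A\,\partial\lambda_\zeta(p)=B\,\partial\lambda_{\zeta'}(p).
\end{equation}
Put $L(g)=A\lambda^g_\zeta(p)-B\lambda^g_{\zeta'}(p)$. Eliminating $\delta\gamma$ from \eqref{e:chain} gives
\[
\ord L(g)\ge l\qquad\text{for all }g\in T.
\]
In each of the four cases below, $W$ is spanned by monomials of two kinds: some that are absent from $f$, and others on which $L$ takes values of distinct orders less than $l$. As in Case (i), this implies $W\cap T=0$.

Suppose that $p$ is of type I, and let $d$ and $\Sigma$ be as in Lemma \ref{l:roots}. For $s\notin\Sigma$ we have $\ord L(y^s)=s-1$. Put $W_0=\langle y^s:1\le s\le l,\ s\notin\Sigma\rangle$.
\begin{itemize}
\item If $a=b$, take $W=\langle y\rangle\oplus W_0$. By Lemma \ref{l:roots} and \eqref{e:rho}, $\dim W=\rho_d$.
\item If $a\ne b$, the constant term of \eqref{e:AB} gives $(a-b)a_{21}=0$, so $a_{21}=0$. Take $W=\langle xy\rangle\oplus W_0$. If $\Sigma=e\Z$, then $\dim W=\sigma_e$. Otherwise $\Sigma$ has at most $\lfloor l/d\rfloor+\lfloor(l-1)/d\rfloor+1$ elements in $[1,l]$, and $\dim W\ge\rho_d$.
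\end{itemize}

Suppose now that $p$ is of type II.
\begin{itemize}
\item If $a\ne b$, then $\ord L(x^iy)=i$. Take $W=\langle x^iy:0\le i<l\rangle$.
\item If $a=b$, put $n=\min\{l,\lceil\ord\gamma\rceil\}$. Since $\lambda_\zeta(p)-f_y(\tau,0)$ is a multiple of $\gamma$, the monomials $x^iy$ with $i<n$ are absent from $f$. Moreover,
\[
L(x^iy^2)=\big(A(1+\zeta)-B(1+\zeta')\big)\tau^i\gamma ,
\]
and the first factor is a unit. For $0\le i<l-n$, the order $i+\ord\gamma$ is less than $l$, and $x^iy^2\in J^l$. Take
\[
W=\langle x^iy:0\le i<n\rangle\oplus\langle x^iy^2:0\le i<l-n\rangle .
\]
\end{itemize}
In both cases $\dim W=l$.
\end{proof}

\subsection{The upper bound}

The three families below are modelled on the series $S$, $H$ and $B$ of \cite{Mond}.

\begin{prop}\label{p:upper}
There is a constructible subset of $J^l$, of codimension $\nu_k(l)$, all of whose elements have a realisation $f$ with $F_f$ not finitely $\mathcal A$-determined.
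\end{prop}

\begin{proof}
(a) The jets with $f_y(x,0)\equiv0$ form a subspace of codimension $l$. The corresponding germs are singular along $y=0$, so they are not finitely determined. This settles the case $l\le2$, where $\nu_k(l)=l$. Assume from now on that $l\ge3$.

(b) Let $d\mid k$ with $d\ge3$. Let $\gamma(y)$ be a polynomial in $y^d$, of degree $<l$ in $y$, with $\gamma(0)=0$. It depends on $\lfloor(l-1)/d\rfloor$ parameters. Let $E_\gamma$ be the set of jets with $a_{21}\ne0$ such that $f(\gamma(y),y)$ has no term $y^s$ with $s\le l$ and $d\nmid s$. These conditions can be solved for the $a_{ss}$, so $E_\gamma$ is a non-empty open subset of a subspace of codimension $l-\lfloor l/d\rfloor$.

For $f\in E_\gamma$ and $\zeta\in G_d^*$ we have $\lambda_\zeta(\gamma(y),y)=O(y^l)$ and $\partial_x\lambda_\zeta(0)\ne0$. This determines $\gamma$, so the $E_\gamma$ are disjoint and their union has codimension $\rho_d$. After subtracting from $f$ suitable terms $y^s$ with $s>l$, the function $f(\gamma(y),y)$ is $G_d$-invariant. The curve $x=\gamma(y)$ then lies in $\cD_\zeta$ for all $\zeta\in G_d^*$, so $\cD$ is not reduced.

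(c) Let $k$ be even. As $f$ varies, $\lambda_{-1}$ runs over all polynomials of degree $<l$ that are even in $y$. Let $\gamma(y)$ be an even polynomial of degree $\le l-2$ with $\gamma(0)=0$. It depends on $\lfloor l/2\rfloor-1$ parameters. Expand $\lambda_{-1}$ in $u=x-\gamma(y)$ and $y$. Let $E_\gamma$ be the set of jets with $a_{31}\ne0$ for which the monomials $y^{2i}$ and $uy^{2i}$ of degree $<l$ do not occur. These are $l$ independent linear conditions.

We have $\partial_x\lambda_{-1}(\gamma(y),y)=O(y^{l-1})$ and $\partial_x^2\lambda_{-1}(0)\ne0$, so the $E_\gamma$ are again disjoint. Their union has codimension $l-\lfloor l/2\rfloor+1=\sigma_2$. Removing the remaining terms $y^{2i}$ and $uy^{2i}$ from $\lambda_{-1}$ changes $f$ by an element of $\m^{l+1}$, and makes $\lambda_{-1}$ divisible by $u^2$.
\end{proof}

Theorem \ref{t:codim} follows from Lemma \ref{l:constr} and Propositions \ref{p:lower} and \ref{p:upper}.

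\subsection{Generic plane sections}

For $l\ge2$, let $\mathcal E^l_k\subset J^l$ be the union of the subspaces
\[
\{a_{ss}=0\text{ for }s\le l\},\qquad \{a_{21}=0,\ a_{ss}=0\text{ for }s\le l\text{ with }\zeta^s\ne1\}\quad(\zeta\in G_k^*).
\]
Their codimensions are $l$ and numbers of the form $\sigma_e$, so $\codim\mathcal E^l_k\ge\nu_k(l)$.

\begin{prop}\label{p:slice}
For the germs $F_f$ with $a_{11}=0$ and $j^lf\notin\cB^l_k\cup\mathcal E^l_k$, the number $\mu_1$ depends only on $j^lf$. It takes finitely many values and has constructible level sets.
\end{prop}

\begin{proof}
After a linear change in the target we may assume $a_{10}=0$. The preimage of the plane $X=\alpha Y+\beta Z$ is a curve $x=\kappa(y)$, where
\[
\kappa=\alpha y^k+\beta f(\kappa,y)=\big(\alpha y^k+\beta f(0,y)\big)(1+O(y)).
\]
The section of the image is the branch $y\mapsto(y^k,\eta(y))$, with $\eta(y)=f(\kappa(y),y)$. Its Milnor number is $\sum_{\zeta\in G_k^*}\big(\ord(\eta(\zeta y)-\eta(y))-1\big)$. From $\kappa(\zeta y)-\kappa(y)=\beta(\eta(\zeta y)-\eta(y))$ and $f_x(0)=0$ we get
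\[
\big(\eta(\zeta y)-\eta(y)\big)(1+O(y))=(\zeta-1)\,y\,\lambda_\zeta(\kappa(y),y).
\]
Hence $\mu_1=\sum_\zeta i_\zeta$, where $i_\zeta=\min_{\alpha,\beta}\ord\lambda_\zeta(\kappa(y),y)$.

Modulo $y^l$, the series $\lambda_\zeta(\kappa(y),y)$ depends polynomially on $\alpha$, $\beta$ and $j^lf$. So $\min\{i_\zeta,l\}$ is a function of $j^lf$ with constructible level sets. It remains to show that $i_\zeta>l$ forces $j^lf\in\mathcal E^l_k$.

Suppose that $i_\zeta>l$. Taking $\alpha=\beta=0$ gives $\ord\lambda_\zeta(0,y)>l$, so $a_{ss}=0$ whenever $s\le l$ and $\zeta^s\ne1$. If $a_{21}=0$, we are done. Otherwise $\lambda_\zeta(\kappa,y)-\lambda_\zeta(0,y)$ is a unit times $\kappa$, so $\ord\kappa>l$ for all $\alpha,\beta$. Taking $(\alpha,\beta)=(0,1)$ gives $\ord f(0,y)>l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The $c$-th integer $s\ge2$ with $s\not\equiv0,1\bmod d$ is $c+1+2\lfloor\frac{c-1}{d-2}\rfloor$. Also, $\sigma_2>c$ if, and only if, $l\ge2c-1$. By \eqref{e:rho}, it follows that $\nu_k(l)>c$ if, and only if, $l\ge\ell(k,c)$.

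Let $l\ge\ell(k,c)$. Choose a stratification of $J^l$, with connected smooth strata, compatible with the following finitely many constructible sets: $\{a_{11}=0\}$, $\cB^l_k$, $\mathcal E^l_k$, and the level sets of $\mu$ and $\mu_1$ given by Lemma \ref{l:constr} and Proposition \ref{p:slice}. A stratum $S$ of codimension $\le c$ does not meet $\cB^l_k\cup\mathcal E^l_k$. So either it consists of immersions, or $\mu$ and $\mu_1$ are finite and constant on the germs with jets in $S$. Any two such germs are joined by a chain of holomorphic one-parameter families with jets in $S$. Statements (1) and (2) follow from (F1)--(F3).

If $l<\ell(k,c)$, the set in Proposition \ref{p:upper} has codimension $\le c$. It cannot be covered by the strata of codimension $>c$ of any stratification, so (1) fails.
\end{proof}

\section{Topological classification}\label{s:class}

In this section $k\ge3$ and $a_{11}=0$. By (F1) and (F4), $r$ is a topological invariant. A topological equivalence of finitely determined germs carries one double point curve to the other. It therefore induces a bijection of their branches that preserves equisingularity types and intersection numbers (see \cite{Wall}).

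\subsection{The case $r=1$}\label{ss:one}

Here $a_{21}\ne0$. For a divisor $d\ge3$ of $k$, write $f=\sum_{s=0}^{d-1}y^sf_s(x,y^d)$. Let $x=\gamma_d(y)$ be the solution of $f_1(x,y^d)=0$; it is a series in $y^d$. We define
\[
n_d=\text{the least exponent not divisible by $d$ that occurs in }f(\gamma_d(y),y).
\]
If $n_d$ is finite, then $n_d\not\equiv0,1\bmod d$. If it is infinite, the curves $\cD_\zeta$ with $\zeta\in G_d^*$ coincide. So we assume that all the $n_d$ are finite.

Replacing $f$ by $(f-f(x,0))/a_{21}$, we may suppose that $f(x,0)=0$ and $f_x=y(1+O(|x|+|y|))$. Put $m=n_d$. For $u=O(|y|^{m-1})$ we have
\begin{equation}\label{e:exp}
f(\gamma_d(y)+u,y)=h_d(y)+uy+c_dy^m+O(|y|^{m+1}),
\end{equation}
where $h_d$ is a series in $y^d$ and $c_d\ne0$. Hence, for $\zeta\in G_d^*$, the smooth curve $\cD_\zeta$ is given by
\begin{equation}\label{e:branch}
x=\gamma_d(y)-c_d\vartheta_m(\zeta)y^{m-1}+O(|y|^m).
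\end{equation}
By Lemma \ref{l:roots},
\begin{equation}\label{e:contact}
\cD_\zeta\cdot\cD_{\zeta'}=n_d-1\quad\text{when $\zeta\ne\zeta'$ generate $G_d$}.
\end{equation}
Thus $F_f$ is finitely determined exactly when all the $n_d$ are finite.

Call \emph{children} of $d$ those of the numbers $\gcd(d,m)$ and $\gcd(d,m-1)$ that are $\ge3$. They are coprime proper divisors of $d$. Starting from $k$ and taking children repeatedly, we obtain a finite tree $\mathcal T$. By Lemma \ref{l:roots}, distinct $\zeta,\zeta'\in G_d^*$ satisfy $\vartheta_m(\zeta)=\vartheta_m(\zeta')$ if, and only if, they lie in $G_e$ for some child $e$ of $d$. On $G_e^*$ the function $\vartheta_m$ is a constant $\theta_e\in\{0,1\}$, and different children have different $\theta_e$. Comparing \eqref{e:branch} and \eqref{e:contact} for $d$ and for $e$, we get
\begin{equation}\label{e:child}
n_e>m,\qquad \gamma_e=\gamma_d-c_d\theta_ey^{m-1}+O(|y|^m).
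\end{equation}

\begin{prop}\label{p:inv}
The integers $n_d$ are topological invariants.
\end{prop}

\begin{proof}
We show, by induction on $d$, that the unlabelled intersection numbers of the $\cD_\zeta$ with $\zeta\in G_d^*$ determine $n_e$ for all divisors $e\ge3$ of $d$. The least of these intersection numbers is $n_d-1$. This gives $n_d$, and hence the children of $d$.

Group two branches together when their intersection number exceeds $n_d-1$. The classes with more than one element are the sets $G_e^*$, for $e$ a child of $d$. They are distinguished by their sizes, so the induction applies to each of them. If $e$ divides no child of $d$, then $n_e=n_d$ by \eqref{e:branch} and \eqref{e:contact}.
\end{proof}

For the converse, we join the two germs by a family that is only smooth, and integrate a controlled vector field in the manner of \cite{Kuo}.

\begin{prop}\label{p:glue}
If $f^0$ and $f^1$ have $r=1$ and the same finite $n_d$, then $F_{f^0}$ and $F_{f^1}$ are topologically equivalent.
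\end{prop}

\begin{proof}
Normalise $f^0$ and $f^1$ as above. They have the same tree $\mathcal T$. For $d\in\mathcal T$ and $t\in\C$, put $\gamma_{d,t}=(1-t)\gamma_d^0+t\gamma_d^1$, and define $h_{d,t}$ and $c_{d,t}$ in the same way. Let $t$ run along a smooth path from $0$ to $1$ on which no $c_{d,t}$ vanishes. All estimates below are uniform along this path, and $\partial_t$ denotes the derivative along it.

\emph{Step 1: the family.} Set
\[
f_{d,t}(x,y)=(1-t)f^0(x-\gamma_{d,t}+\gamma^0_d,\,y)+tf^1(x-\gamma_{d,t}+\gamma_d^1,\,y).
\]
Then \eqref{e:exp} holds for $f_{d,t}$ with the interpolated data, and so does \eqref{e:child}. Let $e$ be a child of $d$, and let $m=n_d$. Applying \eqref{e:exp}, for $d$, to the two summands of $f_{e,t}$, we find
\begin{equation}\label{e:close}
f_{e,t}-f_{d,t}=O(|y|^{m+1})\qquad\text{when }x-\gamma_{d,t}=O(|y|^{m-1}).
\end{equation}
Fix a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Write $e'$ for the parent of $e$. For $y\ne0$ define
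\[
\chi_e=\chi\left(\frac{|x-\gamma_{e,t}(y)|}{|y|^{n_{e'}-1/2}}\right),\qquad
\phi_t=f_{k,t}+\sum_{e\in\mathcal T,\ e\ne k}\chi_e\,(f_{e,t}-f_{e',t}).
\]
Then $\phi_0=f^0$ and $\phi_1=f^1$. By \eqref{e:child}, the estimate \eqref{e:close} for the pair $e,e'$ holds on the support of $\chi_e$. Each $f_{d,t}$ is $y$ times a holomorphic function of the form $x+O(|y|+|x|^2)$. Writing $D_x$ for the real differential in $x$, we obtain
\begin{equation}\label{e:der}
D_x\phi_t=y\big(\mathrm{id}+O(|x|+|y|^{1/2})\big),\qquad \partial_t\phi_t=O\big(|y|(|x|+|y|)\big).
\end{equation}

\emph{Step 2: its multiple points.} Fix $d\in\mathcal T$, put $m=n_d$, and let $K$ be a large constant. We claim that, for small $y$,
\[
\phi_t=f_{d,t}+O(|y|^{m+1})\quad\text{on}\quad R_d=\{|x-\gamma_{d,t}|\le K|y|^{m-1}\}.
\]
There are three kinds of nodes $e\ne k$ to consider.
\begin{itemize}
\item If $e$ is $d$ or an ancestor of $d$, then $x-\gamma_{e,t}=O(|y|^{n_e-1})=O(|y|^{n_{e'}})$ on $R_d$, so $\chi_e=1$ there. These terms, together with $f_{k,t}$, add up to $f_{d,t}$.
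\item If $e$ is a proper descendant of $d$, its term is $O(|y|^{m+1})$ by \eqref{e:close}.
\item Otherwise, $e$ and $d$ are equal to, or descend from, different children $e_1$ and $e_2$ of a node $b$. The support of $\chi_e$ and the set $R_d$ lie within $O(|y|^{n_b-1/2})$ of $\gamma_{e_1,t}$ and $\gamma_{e_2,t}$ respectively. By \eqref{e:child}, $|\gamma_{e_1,t}-\gamma_{e_2,t}|\sim|c_{b,t}||y|^{n_b-1}$. So $\chi_e=0$ on $R_d$.
\end{itemize}
This proves the claim.

Put $\Lambda_\zeta=(\phi_t(x,\zeta y)-\phi_t(x,y))/((\zeta-1)y)$. By \eqref{e:der}, $D_x\Lambda_\zeta$ is close to the identity, so $x\mapsto\Lambda_\zeta$ is injective on a fixed small disc. If $\zeta\in G_d^*$, then $R_d$ is invariant under $y\mapsto\zeta y$, and the claim gives
\[
\Lambda_\zeta=x-\gamma_{d,t}+c_{d,t}\vartheta_m(\zeta)y^{m-1}+O(|y|^m)\quad\text{on }R_d.
\]
Hence $\Lambda_\zeta$ has exactly one zero, and this zero satisfies \eqref{e:branch} with the interpolated data. In particular it is $O(|y|)$.

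Given $\zeta\ne\zeta'$, take the smallest $d\in\mathcal T$ with $\zeta,\zeta'\in G_d$. Then $\vartheta_m(\zeta)\ne\vartheta_m(\zeta')$, so the zeros of $\Lambda_\zeta$ and $\Lambda_{\zeta'}$ differ. Therefore, over each small $w\ne0$, the $k$ sheets $z=\phi_t(x,y)$, $y^k=w$, have only transverse double points, and these lie in the region $x=O(|y|)$.

\emph{Step 3: the homeomorphisms.} On the region $w\ne0$ of the $(x,w,z,t)$-space, we seek a field $\partial_t+(v_1,0,v_3)$ that is tangent to all the sheets. Tangency to a sheet means $v_3=\partial_t\phi_t+D_x\phi_t(v_1)$.

Away from the sheets take $v_1=v_3=0$. Near a simple point take $v_1=0$. Near a double point take $v_1=-(D_x\Lambda_\zeta)^{-1}\partial_t\Lambda_\zeta$; the two sheets then prescribe the same $v_3$. By \eqref{e:der}, these local fields satisfy $|v_1|+|v_3|=O(|w|^{1/k})$, with a uniform constant. A partition of unity preserves both the tangency and this bound.

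The flow preserves $w$ and moves points by $O(|w|^{1/k})$. So, near the origin, it is defined along the whole path, and it extends by the identity on $w=0$ to a germ of homeomorphism $H$ of $(\C^3,0)$. The field $\partial_t+v_1(x,y^k,\phi_t,t)\,\partial_x$ in the source is mapped to the field in the target. It gives in the same way a germ of homeomorphism $h$ of $(\C^2,0)$, equal to the identity on $y=0$. We have $H\circ F_{f^0}=F_{f^1}\circ h$ for $y\ne0$, and hence everywhere by continuity.
\end{proof}

\subsection{The case $r\ge2$, $a_{22}\ne0$}\label{ss:two}

Finite determinacy requires $r<\infty$. For $\zeta\ne-1$, the curve $\cD_\zeta$ is given by
\[
y=-\frac{f_y(x,0)}{(1+\zeta)a_{22}}+O(x^{r+1}).
\]
These smooth curves have intersection number $r$ with each other and with the line $\Pi=\{y=0\}$.

If $k$ is odd, $\mu(f)$ therefore depends only on $r$. The complex line joining two germs with the same $r$ has constant $\mu$ outside a finite set, so the germs are topologically equivalent by (F2).

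Let $k$ be even. Then $\lambda_{-1}=P(x,y^2)$, with $P(x,0)=f_y(x,0)$. Factor
\[
P(x,v)=U(x,v)\prod_{i=1}^r(x-\xi_i(v)),
\]
where $U$ is a unit and the $\xi_i$ are Puiseux series. The \emph{contact matrix} of $f$ is $\big(\ord(\xi_i-\xi_j)\big)_{i\ne j}$, taken up to renumbering of the roots. For $\zeta\ne\pm1$ we have
\[
\cD_{-1}\cdot\cD_\zeta=r=\cD_{-1}\cdot\Pi,\qquad \mu(\cD_{-1})=2\sum_{i\ne j}\ord(\xi_i-\xi_j)-r+1 .
\]
So the contact matrix determines $\mu(f)$.

A branch $b$ of $\cD_{-1}$ has $b\cdot\Pi\le r$, and hence $b\cdot\cD_\zeta\ge b\cdot\Pi$. Summing over $b$ shows that equality holds:
\begin{equation}\label{e:mirror}
b\cdot\cD_\zeta=b\cdot\Pi\qquad(\zeta\ne\pm1).
\end{equation}

\begin{prop}\label{p:even}
Let $k\ge4$ be even. Two finitely determined germs $F_f$ and $F_g$, with $a_{22}\ne0$ and the same $r\ge2$, are topologically equivalent if, and only if, their contact matrices agree.
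\end{prop}

\begin{proof}
Suppose that the matrices agree. Let $N$ be a common denominator for the exponents of all the roots, so that $G_N$ acts on the roots through $v^{1/N}$. We first show that if two finite sets of series are invariant under a subgroup $\Gamma\subset G_N$ and admit a bijection preserving contacts, then they admit a $\Gamma$-equivariant one.

We argue by induction on the size of the sets, the case of one element being clear. Let $\omega$ be the least contact, and split each set into clusters according to the coefficient of $v^\omega$. The group $\Gamma$ multiplies this coefficient by a character, of order $n$ say, which is the same for both sets. Clusters with non-zero coefficient form orbits of size $n$, and their stabiliser is the kernel of the character. The cluster with coefficient zero, if there is one, is $\Gamma$-invariant. When $n>1$, its contact type is the only one whose number of occurrences is not a multiple of $n$. So the orbits of clusters in the two sets can be matched, respecting contact types and stabilisers. The induction applies to one cluster in each orbit.

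Number the roots $\xi_i$ of $f$ and $\xi_i'$ of $g$ by such a bijection, with $\Gamma=G_N$. Then $\prod_i(x-(1-t)\xi_i-t\xi_i')$ is holomorphic in $(x,v,t)$. Interpolating linearly also the units $U$ and the parts of $f$ and $g$ that are even in $y$, we get a holomorphic family from $f$ to $g$. Outside a finite set of values of $t\in\C$, it has $a_{22}\ne0$, the same $r$ and the same contact matrix. So $\mu$ is constant there, and (F2) applies.

Conversely, suppose that $F_f$ and $F_g$ are topologically equivalent. Define the \emph{partner} of a branch of $\cD$ to be the other branch with the same image, or the branch itself if there is no other. The equivalence preserves partners. For $\zeta\ne\pm1$, the partner of $\cD_\zeta$ is $\cD_{1/\zeta}\ne\cD_\zeta$. The partner of a branch $b\subset\cD_{-1}$ is $\iota b$, where $\iota(x,y)=(x,-y)$.

If $\iota b=b$, then $b$ has a parametrisation in which $x$ is even and $y$ is odd. So an invariant branch is tangent to $\Pi$ if its multiplicity is even, and to $x=0$ if its multiplicity is odd.

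Assume that a branch $b$ of $\cD_{-1}(f)$ is carried to $\cD_\zeta(g)$, with $\zeta\ne\pm1$. Then $b$ is smooth, $\iota b\ne b$ and $b\cdot\iota b=r$. Also $b\cdot\Pi\le r/2$, because $b$ and $\iota b$ both lie in $\cD_{-1}$. A graph over the $x$-axis has $b\cdot\iota b=b\cdot\Pi$, so $b$ must be tangent to $x=0$. Writing it as $x=\gamma(y)$, we see that $r=\ord(\gamma(y)-\gamma(-y))$ is odd. As $r=\cD_{-1}\cdot\Pi$, the curve $\cD_{-1}(f)$ has an invariant branch $b_1$.

This branch is tangent to $b$ if, and only if, its multiplicity is odd. Its image is its own partner, so it is an invariant branch of $\cD_{-1}(g)$. It is therefore tangent to $\cD_\zeta(g)$ if, and only if, its multiplicity is even. This is a contradiction, since multiplicities and intersection numbers are preserved.

By symmetry, $\cD_{-1}(f)$ is carried onto $\cD_{-1}(g)$. By \eqref{e:mirror}, the curves $\cD_{-1}\cup\Pi$ of $f$ and of $g$ are equisingular, with $\Pi$ corresponding to $\Pi$. This marked equisingularity type determines the Eggers--Wall tree of $\cD_{-1}$ relative to $\Pi$, and hence the orders of the differences of its Puiseux roots $\xi_i(y^2)$, up to renumbering (see \cite{GGP,Wall}). So the contact matrices agree.
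\end{proof}

Theorem \ref{t:class} follows from Propositions \ref{p:inv}, \ref{p:glue} and \ref{p:even}, together with the case of odd $k$ treated above.

\begin{rem}
When $k$ is an odd prime, Theorem \ref{t:class} gives the following complete list of topological normal forms, without repetitions, for the singular finitely determined germs with $(a_{21},a_{22})\ne(0,0)$:
\[
(x,y^k,xy+y^n),\quad n\not\equiv0,1\bmod k;\qquad\qquad (x,y^k,y^2+x^ry),\quad r\ge2 .
\]
\end{rem}

\section{Families of surfaces in $\R^3$}\label{s:real}

Let $M\subset\R^3$ be a smooth surface. A point of $M$ and an orthonormal tangent frame at it put $M$ in Monge form $z=f(x,y)$. The corresponding $k$-folding map-germ is defined in \cite{PT} by complexifying a jet of $f$. The next result says which jet is enough in a family with any number of parameters.

\begin{cor}
Let $n\ge0$. For a residual set of smooth $n$-parameter families of surfaces in $\R^3$, and for every $k\ge2$, all Monge forms of all members of the family have a sufficient jet of order $\ell(k,n+4)\le3n+11$.
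\end{cor}

\begin{proof}
Put $l=\ell(k,n+4)$, so that $\codim\cB^l_k\ge n+5$. The set $\cB^l_k$ lies in $\{a_{11}=0\}$ and is invariant under changes of $a_{10}$. So its real points with zero linear part have real codimension $\ge n+4$ among the real Monge jets.

The tangent frames at a point form a one-dimensional set. Hence the $l$-jets of immersions having some Monge form in $\cB^l_k$ form a semialgebraic set of codimension $\ge n+3$. The source of the family has dimension $n+2$, so by Thom's transversality theorem a residual set of families avoids it. It remains to intersect these residual sets over all $k$.
\end{proof}

\end{document}
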